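\documentclass[a4paper,reqno,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=(\alph*),leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}

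\begin{document}

\title[Taut singularities in higher dimensions]{Taut singularities in every dimension and the topological rigidity of Hilbert modular cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a normal isolated complex singularity whose link is homotopy equivalent to the link of a Hilbert modular cusp is itself a Hilbert modular cusp. This extends a theorem of Laufer and Karras from surfaces to all dimensions, without any assumption on the depth or the canonical class. We classify the analytic types with such a link, and more generally those whose link is finitely covered by one. In dimension \(n\), each oriented link of this kind carries at most \(2^{n-1}\) analytic types. As a consequence, there are infinitely many taut singularities in every dimension. The proof extends logarithmic forms over an infinite cover of the exceptional divisor and shows that the meridians of its components lie in a single convex cone.
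\end{abstract}

\maketitle

\section{Introduction}

We study the extent to which the link of an isolated singularity determines its analytic type in dimension greater than two. Let \((V,0)\) be a normal isolated complex singularity, and let \(L\) be its link, oriented as a boundary. We call \((V,0)\) \emph{taut} if every normal isolated singularity whose link is orientation-preserving homeomorphic to \(L\) is analytically isomorphic to \((V,0)\). For surfaces, Neumann~\cite{Neumann} proved that the oriented link and the minimal good resolution graph determine each other, so this is the usual notion. Laufer~\cite{Laufer} classified the taut surface singularities. Park and Shin~\cite{ParkShin} recently recovered this classification from logarithmic vector fields and gave a criterion on a fixed thickening of the exceptional divisor.

In higher dimensions even the first case fails. A smooth surface germ is taut by Mumford~\cite{Mumford}, whereas Brieskorn~\cite{Brieskorn} found normal singular points of higher dimension whose links are spheres. The link is therefore generally regarded as carrying little analytic information; see Koll\'ar~\cite{Kollar}. We show that one class in Laufer's list, the cycles of rational curves, nevertheless retains its rigidity in every dimension. The singularities with these graphs are the two-dimensional Hilbert modular cusps, and we prove that Hilbert modular cusps of any dimension are characterized by the homotopy types of their links.

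\subsection{Main results}

Let \(F\) be a totally real number field of degree \(n\geq2\). Its embeddings \(\sigma_1,\ldots,\sigma_n\) identify \(F\otimes\R\) with \(\R^n\). Let \(M\subset F\) be a lattice, and let \(U\) be a group of totally positive units of rank \(n-1\) with \(UM=M\). Put
\[
G(M,U)=\{z\mapsto uz+m : u\in U,\ m\in M\}.
\]
For a sign vector \(\eps\in\{\pm1\}^n\), put
\[
C_\eps=\{y\in\R^n:\eps_jy_j>0\text{ for all }j\},\qquad
H_\eps=\R^n+\sqrt{-1}\,C_\eps,\qquad
N(z)=\prod_j|\operatorname{Im}z_j|.
\]
Adjoin to \(H_\eps/G(M,U)\) a point \(\infty\), with neighborhoods given by \(N>c\). The result is a normal complex space, and its germ at \(\infty\) is a \emph{Hilbert modular cusp}; see van der Geer~\cite{vdG} or Tsuchihashi~\cite{Tsuchihashi}. Its link is a bundle of \(n\)-tori over an \((n-1)\)-torus. In particular, the link is aspherical.

A \emph{cusp group} is a torsion-free group \(\Pi\) of real affine transformations of \(\R^n\) containing some \(G(M,U)\) with finite index. We call \(\eps\) \emph{admissible} if \(\Pi\) preserves \(H_\eps\). In that case the same construction gives a normal isolated singularity \(V(\Pi,\eps)\) with local fundamental group \(\Pi\). It is a finite quotient of a Hilbert modular cusp.

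\begin{maintheorem}[Rigidity]\label{thm:rigidity}
Let \((V,0)\) be a normal isolated singularity. Suppose that a finite cover of its link \(L\) is homotopy equivalent to the link of a Hilbert modular cusp. Then \(\Pi=\pi_1(L)\) is a cusp group, and there is a unique admissible \(\eps\) for which there is an analytic isomorphism
\[
(V,0)\simeq(V(\Pi,\eps),\infty)
\]
inducing the identity of \(\Pi\), up to conjugation. In particular, if \(L\) itself is homotopy equivalent to the link of a Hilbert modular cusp, then \((V,0)\) is a Hilbert modular cusp.
\end{maintheorem}

The singularity is not assumed to be Cohen--Macaulay, \(\Q\)-Gorenstein, or log canonical. The analytic types with a given link are then described by a finite calculation.

\begin{maintheorem}[Classification]\label{thm:classification}
Let \(\Pi\) be a cusp group and let \(\eps\) be admissible. Up to isomorphism, the normal isolated singularities whose links are orientation-preserving homotopy equivalent to the link of \(V(\Pi,\eps)\) are exactly the singularities
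\[
V(\Pi,\eps'),\qquad \eps'\text{ admissible},\qquad \prod_j\eps'_j=\prod_j\eps_j.
\]
Their links are orientation-preserving diffeomorphic. Two of them are isomorphic if and only if an affine transformation normalizing \(\Pi\) carries one domain \(H_{\eps'}\) to the other. In particular, there are at most \(2^{n-1}\) analytic types.
\end{maintheorem}

\begin{maintheorem}[Tautness]\label{thm:taut}
For every \(n\geq2\), there are infinitely many pairwise nonisomorphic taut singularities of dimension \(n\).
\end{maintheorem}

\begin{remark*}
For \(n=2\), the characterization of cusps by their links follows from Laufer~\cite{Laufer}, Karras~\cite{Karras}, and Neumann~\cite{Neumann}; see also Wagreich~\cite{Wagreich}. For \(n\geq3\), Freitag and Kiehl~\cite{FreitagKiehl} proved that Hilbert modular cusps have no nontrivial deformations. Their theorem concerns nearby singularities, and it does not imply tautness: Example~\ref{ex:cubic} gives four nonisomorphic cusps of dimension three with the same oriented link. We are not aware of an earlier published example of a taut singularity of dimension greater than two.
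\end{remark*}

\begin{remark*}
The hypothesis on the homotopy type cannot be replaced by an isomorphism of fundamental groups. By Kapovich and Koll\'ar~\cite{KapovichKollar}, every finitely presented group is the local fundamental group of an isolated threefold singularity. This includes \(G(M,U)\) for every \(n\).
\end{remark*}

\subsection{The convexity argument}

The proofs of tautness in \cite{Laufer,ParkShin} begin with the resolution graph and show that a cohomology group of vector fields vanishes. In higher dimensions there is no minimal good resolution, and there is no plumbing calculus that recovers the exceptional divisor from the link. We work instead with an arbitrary resolution \((X,E)\), and construct the isomorphism directly.

Suppose that \(\pi_1(L)=G(M,U)\). The homomorphism to \(U\) defines an infinite cover \((\tX,\tE)\) of the resolution. As in Mumford~\cite{Mumford}, each component \(E_i\) of \(\tE\) has a meridian, whose class is a vector \(\gamma_i\in M\). The main step is to prove that all these vectors lie in one orthant \(C_\eps\).

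We first find a point of \(\tE\) at which \(n\) components meet with linearly independent meridians. Using Kawamata--Viehweg vanishing, we extend a logarithmic \(n\)-form from this point to all of \(\tE\), one component at a time. The construction keeps the form supported on components whose meridians lie in a half-space. On the other hand, such forms inject into \(H^n(\tX\setminus\tE,\C)\). This group is one-dimensional, because \(\tX\setminus\tE\) has the homotopy type of an \(n\)-torus. The support is therefore \(U\)-invariant, and a \(U\)-orbit contained in a half-space lies in a prescribed orthant.

Once the meridians lie in an orthant, a negative log discrepancy would produce a logarithmic form with compact support, which is impossible. Nonnegativity of the log discrepancies then removes the obstruction to an equivariant holomorphic map into \(H_\eps\). The induced map of singularities is finite of degree one.

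Several of these steps have classical counterparts. The relation between logarithmic forms and the cohomology of a link is due to Deligne~\cite{DeligneII} and Steenbrink~\cite{Steenbrink}. Our convexity theorem is analogous to that of Koszul~\cite{Koszul} for affine manifolds with a Hessian metric, and the extension over a half-space is analogous to the tropical Lefschetz theorems of Adiprasito and Bj\"orner~\cite{AB}. The argument on discrepancies resembles the passage from jumping coefficients to monodromy eigenvalues in Ein, Lazarsfeld, Smith, and Varolin~\cite{ELSV}. The final vanishing is a twisted form of the Du Bois property of log canonical singularities; see Koll\'ar and Kov\'acs~\cite{KollarKovacs}. We prove the versions that we use.

\subsection{Outline of the proof}

Section~\ref{sec:groups} treats cusp groups and defines the meridian classes. Section~\ref{sec:convexity} constructs the logarithmic form and proves the convexity theorem. Section~\ref{sec:vanishing} shows that the log discrepancies are nonnegative and deduces a vanishing theorem for flat line bundles on the resolution. Section~\ref{sec:classification} constructs the isomorphism, proves the three main theorems, and compares them with the case of surfaces.

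\section{Cusp groups and meridians}\label{sec:groups}

Let \(G\) be a subgroup of finite index in some \(G(M_0,U_0)\). Write \(M\) for its group of translations and \(U\) for its group of linear parts. Then \(M\) is a lattice in \(F\), the group \(U\) is free abelian of rank \(n-1\), and \(G/M=U\). Put \(M^*=\Hom(M,\Z)\).

\subsection{Affine actions}

By Dirichlet's unit theorem, the logarithms of the elements of \(U\) form a lattice in the hyperplane of \(\R^n\) where the coordinates sum to zero. We use the following consequences.

\begin{enumerate}[label=(U\arabic*)]
\item\label{u:dominant} For each \(j\), some \(u\in U\) satisfies \(\sigma_j(u)>\sigma_k(u)\) for all \(k\neq j\). The product of a nonempty proper subset of the characters \(\sigma_j\) of \(U\) is nontrivial.
\item\label{u:orbit} The group \(U\) acts freely on \(F\setminus\{0\}\), and every orbit in this set spans \(\R^n\). In particular, \(\Q[U]=F\).
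\item\label{u:cohomology} The cohomology of \(U\) with coefficients in \(\R^n\), in \(M^*_\Q\), or in the character \(\sigma_j^{\pm1}\) is zero in every degree. Indeed, \(u-1\) is invertible on these modules for \(u\neq1\), and it acts by zero on cohomology.
\end{enumerate}
Since \((u-1)M\) has finite index in \(M\) for \(u\neq1\), the subgroup \(M\) consists of the elements of \(G\) whose images in the abelianization have finite order. Thus \(M\) is characteristic in \(G\), and \(\Hom(G,\Q)=\Hom(U,\Q)\).

\begin{lemma}\label{lem:affine}
Let \(\Pi\) be a torsion-free group containing \(G(M_0,U_0)\) with finite index. The affine action of this subgroup extends uniquely to \(\Pi\), and the extension is faithful. Every automorphism of \(\Pi\) is conjugation by an affine transformation. The linear parts of all these transformations have determinant \(\pm1\) and are of the form \(y\mapsto a\,g(y)\), with \(a\in F^\times\) and \(g\in\Aut(F)\).
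\end{lemma}

\begin{proof}
Choose \(G\subset G(M_0,U_0)\) characteristic and of finite index in \(\Pi\). An automorphism \(\psi\) of \(G\) restricts to some \(\Lambda\in\operatorname{GL}(M)\) normalizing \(U\). Hence \(\Lambda\) normalizes \(F=\Q[U]\) and has the stated form. The affine actions \(h\mapsto\psi(h)\) and \(h\mapsto\Lambda h\Lambda^{-1}\) have the same linear parts and agree on \(M\). They differ by a cocycle of \(U\) with values in \(\R^n\). By \ref{u:cohomology}, \(\psi\) is conjugation by a unique affine transformation.

Applying this to conjugation by elements of \(\Pi\) gives the unique extension. Its kernel meets \(G\) trivially, so it is finite and hence trivial. Finally, let \(\psi\in\Aut(\Pi)\) agree on \(G\) with conjugation by an affine transformation \(f\). For \(h\in\Pi\), the transformations \(\psi(h)\) and \(fhf^{-1}\) induce the same automorphism of \(G\). By uniqueness they are equal.
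\end{proof}

In particular, these linear parts are monomial matrices. They permute the orthants and preserve \(N\).

We also use the extension theorem of Grauert and Remmert~\cite{GrauertRemmert}: a connected finite cover of a punctured neighborhood of a normal isolated singularity extends to a finite map of normal isolated singularities, and its deck transformations extend. This defines \(V(G,\eps)\) as a cover of \(V(G(M_0,U_0),\eps)\). If \(G\) is normal in a cusp group \(\Pi\) and \(\eps\) is admissible, then \(V(\Pi,\eps)\) is the quotient of \(V(G,\eps)\) by \(\Pi/G\). The action is free away from \(\infty\), since \(\Pi\) is torsion-free.

\subsection{The resolution and its cover}\label{sec:setup}

From here to the end of Section~\ref{sec:vanishing}, \((V,0)\) is a normal isolated singularity whose link is aspherical with fundamental group \(G\). The link then has dimension \(2n-1\), so \(\dim V=n\). We choose a Stein representative \(V\) homeomorphic to the open cone over the link.

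Let \(\rho\colon X\to V\) be a resolution obtained by blowing up centers over \(0\), such that \(E=\rho^{-1}(0)_{\mathrm{red}}\) is a divisor with simple normal crossings. By Bierstone and Milman~\cite{BierstoneMilman}, it can be chosen equivariant for a given finite group of automorphisms. There is an effective integral divisor \(\Phi\) with support \(E\) such that \(-\Phi\) is \(\rho\)-ample. The inclusion \(E\subset X\) is a homotopy equivalence. Put \(X^\circ=X\setminus E\).

\begin{lemma}\label{lem:negativity}
Let \(Z\) be a real divisor supported on \(E\) with a positive coefficient. There is a component \(S\) of \(E\), with positive coefficient in \(Z\), such that \(Z|_S\) has negative degree with respect to every polarization of \(S\).
\end{lemma}

\begin{proof}
Let \(c>0\) be the least number with \(c\Phi-Z\geq0\), and let \(S\) be a component with coefficient zero in \(c\Phi-Z\). Then \(-Z|_S\) is the sum of the ample class \(-c\Phi|_S\) and the effective divisor \((c\Phi-Z)|_S\).
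\end{proof}

Thus the classes of the components of \(E\) are linearly independent in \(H^2(X,\R)\). The Gysin sequence shows that every homomorphism \(G\to\R\) vanishes on the meridians of these components. Hence the meridians belong to \(M\). They normally generate the kernel of \(G\to\pi_1(X)\), so \(G\to U\) factors through \(\pi_1(X)\).

Let \(\tX\to X\) be the resulting cover with group \(U\). Let \(\tE\) be the inverse image of \(E\), and put \(\tX^\circ=\tX\setminus\tE\). The space \(\tE\) is connected, and \(\tX^\circ\) is aspherical with fundamental group \(M\). Let \(Y\) be its universal cover. Write
\[
\tE=\sum_{i\in I}E_i,\qquad \Phi=\sum_{i\in I}\varphi_iE_i,
\]
where we use the same letter for \(\Phi\) and its pullback. The positively oriented meridian of \(E_i\) has a class
\[
\gamma_i\in H_1(\tX^\circ,\Z)=M,\qquad \gamma_{ui}=u\gamma_i\quad(u\in U).
\]
For a linear form \(\ell\) on \(\R^n\), put \(D_\ell=\sum_i\ell(\gamma_i)E_i\). Divisors on \(\tX\) are locally finite sums.

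\begin{lemma}\label{lem:meridians}
\begin{enumerate}
\item If \(\gamma_i\neq0\), then \(E_i\) maps isomorphically onto a component of \(E\). In particular, it is projective.
\item The divisor \(D_\ell\) has degree zero on every compact curve in \(\tX\).
\item The vectors \(\gamma_i\) span \(\R^n\), and \(H^1(\tE,\C)=0\).
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizer of \(E_i\) in \(U\) fixes \(\gamma_i\), so \ref{u:orbit} gives (a). For a compact curve \(C\), the exact sequence
\[
H_2(\tX)\to H_2(\tX,\tX^\circ)\to H_1(\tX^\circ)
\]
gives \(\sum_i(E_i\cdot C)\gamma_i=0\). This proves (b).

If all \(\gamma_i\) were zero, then \(G\to\pi_1(X)\) would be an isomorphism. Since \(X^\circ\) is aspherical, its identity map would factor through \(X\) up to homotopy. This is impossible, because \(H_{2n-1}(X^\circ)=\Z\) and \(H_{2n-1}(X)=H_{2n-1}(E)=0\). So some \(\gamma_i\) is nonzero, and its orbit spans \(\R^n\). Therefore \(H_1(\tE)=H_1(\tX)=M/\langle\gamma_i\rangle\) is finite.
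\end{proof}

\section{Logarithmic forms and convexity}\label{sec:convexity}

We bound the space of logarithmic forms on \(\tE\) by topology, and construct such a form by vanishing theorems. Comparing the two results places the meridians in an orthant.

\subsection{Forms on the exceptional divisor}\label{sec:forms}

Let \(\chi\colon M\to\C^*\) be a character of finite order. Let \(\C_\chi\) be the local system on \(\tX^\circ\) whose sections are locally constant functions on \(Y\) that transform by \(\chi\). Near a point of \(\tE\), let \(x_i\) be equations of the components through that point, and put \(x^b=\prod_ix_i^{b_i}\). Define two complexes of multivalued forms by the local expression
\[
x^b\,\Omega^\bullet_{\tX}(\log\tE),\qquad e^{2\pi\sqrt{-1}\,b_i}=\chi(\gamma_i).
\]
For \(\mathcal K_\chi^\bullet\) take \(0\leq b_i<1\), and for its subcomplex \(\mathcal J_\chi^\bullet\) take \(0<b_i\leq1\). If \(j\) is the inclusion of \(\tX^\circ\), there are quasi-isomorphisms
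\begin{equation}\label{eq:derham}
\mathcal K_\chi^\bullet\simeq Rj_*\C_\chi,\qquad
\mathcal J_\chi^\bullet\simeq j_!\C_\chi;
\end{equation}
see Deligne~\cite[Chapter~II]{DeligneODE} and Esnault and Viehweg~\cite[\S1]{EV}.

Put \(\mathcal Q_\chi^\bullet=\mathcal K_\chi^\bullet/\mathcal J_\chi^\bullet\). Its last term \(\mathcal Q_\chi^n\) is a line bundle on the reduced union of the components with \(\chi(\gamma_i)=1\). For the trivial character, it is
\[
\omega=\cO(K_{\tX}+\tE)|_{\tE}.
\]
Let \(\mathcal F_\chi\) be the space of global sections of \(\mathcal Q_\chi^n\) that vanish on every \(E_i\) with \(\gamma_i=0\). The group \(U\) acts on \(\mathcal F_1\).

\begin{lemma}\label{lem:forms}
One has \(\mathcal F_\chi=0\) for \(\chi\neq1\), and \(\dim\mathcal F_1\leq1\).
\end{lemma}

\begin{proof}
The derived direct image of \(j_!\C_\chi\) on \(X\) has zero stalks along \(E\), as is seen on coordinate polydiscs. Since \(\rho\) is proper, its derived direct image on the cone \(V\) is the extension by zero of a local system on \(V\setminus\{0\}\). Hence \(j_!\C_\chi\) has no cohomology. By \eqref{eq:derham}, we obtain a map
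\[
\mathcal F_\chi\to\mathbb H^n(\tX,\mathcal Q_\chi^\bullet)\simeq H^n(\tX^\circ,\C_\chi).
\]
The space \(\tX^\circ\) has the homotopy type of an \(n\)-torus. The last group is therefore zero for \(\chi\neq1\) and one-dimensional for \(\chi=1\). It remains to prove that the map is injective.

Let \(\eta\in\mathcal F_\chi\) be nonzero on \(E_i\). Then \(\chi(\gamma_i)=1\), and \(E_i\) is projective by Lemma~\ref{lem:meridians}. Let \(E_i^\circ\) be the complement in \(E_i\) of the other components. The residue along \(E_i^\circ\) is a morphism from \(\mathcal Q_\chi^\bullet\) to the shifted de Rham complex of \(\C_\chi\) on \(E_i^\circ\). It takes the class of \(\eta\) to the class of a nonzero holomorphic \((n-1)\)-form.

Pass to a finite cover of \(E_i^\circ\) that trivializes \(\C_\chi\), and choose a normal-crossings compactification mapping to \(E_i\). Since the exponents \(b_j\) are nonnegative, the form has logarithmic poles there. A nonzero logarithmic form on a smooth projective pair has nonzero cohomology class on the open part, by Deligne~\cite[Corollaire~3.2.13]{DeligneII}. Thus the class of \(\eta\) is nonzero.
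\end{proof}

\subsection{Vanishing on strata}

A \emph{stratum} is a connected component \(S\) of an intersection of components of \(\tE\). Let \(I(S)\) be the set of indices \(i\) with \(S\subset E_i\). A \emph{neighbor} of \(S\) is an index \(j\notin I(S)\) such that \(E_j\) meets \(S\). For \(T\subset I\), put \(E_T=\sum_{j\in T}E_j\).

We use the Kawamata--Viehweg theorem in the following form; see Lazarsfeld~\cite[\S9.1]{Lazarsfeld}. If \(\theta\) is an ample \(\Q\)-divisor with simple normal crossings support on a projective manifold \(S\), then \(H^q(S,K_S+\lceil\theta\rceil)=0\) for \(q>0\).

\begin{lemma}\label{lem:strata}
Let \(S\) be a compact stratum. Let \(\theta=\sum_j\theta_jE_j\) be a real divisor such that \(\theta_i=0\) for \(i\in I(S)\) and \(\theta|_S\) is ample.
\begin{enumerate}
\item If \(\dim S>0\), then \(\theta_j>0\) for some neighbor \(j\).
\item Let \(T\) be a set of neighbors. If \(\theta_j\geq0\) for \(j\in T\) and \(\theta_j\leq0\) for all other neighbors, then \(H^q(S,K_S+E_T|_S)=0\) for \(q>0\).
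\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, \(-\theta|_S\) would be effective. For (b), use the openness of ampleness to make the coefficients of the neighbors rational and all the inequalities strict. After multiplication by a small positive rational number, \(\lceil\theta|_S\rceil=E_T|_S\).
\end{proof}

\subsection{Existence of corners}

The forms will be constructed from the following points.

\begin{definition}
A \emph{corner} is a zero-dimensional stratum \(p\) such that the \(n\) vectors \(\gamma_i\), \(i\in I(p)\), are linearly independent.
\end{definition}

\begin{proposition}\label{prop:corner}
If an open orthant \(C\) contains one of the vectors \(\gamma_i\), then there is a corner \(p\) such that \(C\) contains a nonnegative linear combination of the vectors \(\gamma_i\), \(i\in I(p)\).
\end{proposition}

\begin{proof}
For a stratum \(S\), let \(c(S)\) be the cone generated by the vectors \(\gamma_i\), \(i\in I(S)\). Let \(r\) be the largest dimension of a cone \(c(S)\) that meets \(C\). Choose a point \(y\in C\) in such a cone, lying in no rational subspace of dimension less than \(r\). An \emph{expression} for \(y\) consists of a stratum \(S\) and an equality
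\[
y=\sum_{i\in I(S)}t_i\gamma_i,\qquad t_i\geq0.
\]
Its \emph{value} is \(\sum_it_i\varphi_i\).

There is an expression of least value. To see this, fix representatives for the finitely many \(U\)-orbits of strata, and let \(u\in U\) move \(S\) to its representative. If the value is bounded, then the \(t_i\) are bounded, and so is \(uy\). No coordinate of \(y\) is zero. Hence all conjugates of the algebraic integer \(u\) are bounded, and there are only finitely many possible \(u\). Thus finitely many strata carry expressions of bounded value, and these expressions form a compact set.

Among the expressions of least value, choose one for which \(I(S)\) has the fewest elements. Every \(t_i\) is positive, since an index with \(t_i=0\) can be omitted by passing to a larger stratum. The vectors \(\gamma_i\), \(i\in I(S)\), are linearly independent. Otherwise a relation among them would give a segment of expressions with the chosen one in its interior. The value would be constant on this segment, and at an endpoint some coefficient would vanish. It follows from Lemma~\ref{lem:meridians} that \(S\) is compact. The choices of \(y\) and \(r\) give \(\dim c(S)=r\).

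Let \(j\) be a neighbor of \(S\), and let \(S'\) be a component of \(S\cap E_j\). Since \(y\in c(S')\), the maximality of \(r\) gives a relation \(\gamma_j=\sum_{i\in I(S)}a_i\gamma_i\). For small \(s>0\),
\[
y=s\gamma_j+\sum_{i\in I(S)}(t_i-sa_i)\gamma_i
\]
is an expression on \(S'\). Comparing values gives \(\varphi_j\geq\sum_ia_i\varphi_i\).

Choose a linear form \(\ell\) with \(\ell(\gamma_i)=\varphi_i\) for \(i\in I(S)\), and put \(\theta=D_\ell-\Phi\). Its coefficients vanish on \(I(S)\), and we have just shown that they are nonpositive on all neighbors. By Lemma~\ref{lem:meridians}(b), \(\theta|_S\) is ample. Lemma~\ref{lem:strata}(a) shows that \(S\) is a point, and hence a corner.
\end{proof}

\subsection{Extension from a corner}

A section of \(\omega\) on a union of components is a collection of sections \(\eta_i\) of
\[
\omega|_{E_i}=\cO_{E_i}\Bigl(K_{E_i}+\sum_{j\neq i}E_j|_{E_i}\Bigr)
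\]
that agree on the pairwise intersections. We construct such a collection in an order determined by the ratios \(\ell(\gamma_i)/\varphi_i\).

\begin{proposition}\label{prop:extension}
Let \(p\) be a corner, and let \(\ell\in M^*_\Q\) be defined by \(\ell(\gamma_i)=\varphi_i\) for \(i\in I(p)\). There is a section \(\eta\in H^0(\tE,\omega)\) which is nonzero at \(p\) and vanishes on every \(E_i\) with \(\ell(\gamma_i)<\varphi_i\). In particular, \(\eta\in\mathcal F_1\).
\end{proposition}

\begin{proof}
Put \(\lambda_i=\ell(\gamma_i)/\varphi_i\) and \(I_+=\{i:\lambda_i\geq1\}\). The components indexed by \(I_+\) are projective. Set \(\eta_i=0\) for \(i\notin I_+\), and write \(I(p)=\{1,\ldots,n\}\).

\emph{The first component.} Put \(\theta=D_\ell-\Phi\) and \(T=\{j:\theta_j>0\}\). Consider the subsheaf
\[
\mathcal N=\cO(K_{\tX}+E_1+\cdots+E_n+E_T)\subset\cO(K_{\tX}+\tE).
\]
The two sheaves agree near \(p\). Let \(S_k\) be the component of \(E_1\cap\cdots\cap E_k\) containing \(p\). For \(1\leq k<n\), adjunction gives
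\[
\mathcal N(-E_{k+1})|_{S_k}=\cO_{S_k}\bigl(K_{S_k}+(E_{k+2}+\cdots+E_n+E_T)|_{S_k}\bigr).
\]
Since \(\theta_1=\cdots=\theta_n=0\) and \(\theta|_{S_k}\) is ample, this sheaf has no first cohomology by Lemma~\ref{lem:strata}(b). The stratum \(S_{k+1}\) is a connected component of \(S_k\cap E_{k+1}\). Hence every section of \(\mathcal N\) on \(S_{k+1}\) extends to \(S_k\).

Starting with a nonzero value at \(S_n=p\), we obtain a section of \(\mathcal N\) on \(S_1=E_1\). Let \(\eta_1\) be its image in \(\omega|_{E_1}\). It is nonzero at \(p\), and it vanishes on \(E_1\cap E_j\) for every \(j\notin I_+\).

\emph{The ordering.} There are finitely many \(U\)-orbits of components, and ampleness is open. We can therefore choose \(\delta>0\) such that \(-\sum_j\varphi'_jE_j\) is ample on every \(E_w\), \(w\in I_+\), whenever \(|\varphi'_j/\varphi_j-1|\leq\delta\) for all \(j\). Divide \(I_+\) into the layers
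\[
I_k=\{i:(1+\delta)^k\leq\lambda_i<(1+\delta)^{k+1}\},\qquad k\geq0.
\]
Enumerate each layer, beginning \(I_0\) with the index \(1\). Order \(I_+\) first by layers and then by these enumerations. This is a well-ordering.

\emph{The remaining components.} Let \(w\in I_k\), \(w\neq1\). Suppose that compatible sections have been chosen for all earlier indices and all indices outside \(I_+\). They define a section of \(\omega\) on the reduced divisor that their components cut out on \(E_w\). The obstruction to extending it to \(E_w\) lies in
\begin{equation}\label{eq:obstruction}
H^1(E_w,K_{E_w}+E_{T_w}|_{E_w}),
\end{equation}
where \(T_w\subset I_+\) is the set of neighbors of \(E_w\) that come after \(w\). Put
\[
\varphi'_j=\begin{cases}\varphi_j\lambda_j/\lambda_w,&j\in I_k,\\ \varphi_j,&j\notin I_k,\end{cases}
\qquad
\theta^w=D_\ell-\lambda_w\sum_j\varphi'_jE_j.
\]
By the choice of \(\delta\) and Lemma~\ref{lem:meridians}(b), the divisor \(\theta^w\) is ample on \(E_w\). Its coefficient is zero for \(j\in I_k\), and is \((\lambda_j-\lambda_w)\varphi_j\) otherwise. The latter number is positive on the later layers, and negative on the earlier layers and outside \(I_+\). Thus Lemma~\ref{lem:strata}(b) applies, and \eqref{eq:obstruction} is zero. Recursion along the well-ordering defines all the sections \(\eta_w\).
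\end{proof}

\subsection{The convexity theorem}

We combine the uniqueness in Lemma~\ref{lem:forms} with the support condition in Proposition~\ref{prop:extension}.

\begin{theorem}\label{thm:convexity}
There is a sign vector \(\eps\) such that \(\gamma_i\in C_\eps\) for every \(i\in I\).
\end{theorem}

\begin{proof}
\emph{The nonzero meridians.} A nonzero element of \(F\) has no zero coordinate, so every nonzero \(\gamma_i\) lies in an open orthant. By Lemma~\ref{lem:meridians}(c) and Proposition~\ref{prop:corner}, there is a corner. Let \(\ell\) and \(\eta\) be given by Proposition~\ref{prop:extension} at this corner, and let \(Z\) be the union of the components on which \(\eta\) is nonzero.

Lemma~\ref{lem:forms} gives \(\mathcal F_1=\C\eta\), and this has three consequences. First, \(Z\) is \(U\)-invariant. Second, \(Z\) is connected, since the restriction of \(\eta\) to a connected component of \(Z\) extends by zero to an element of \(\mathcal F_1\). Third, \(Z\) contains all components through every corner, by Proposition~\ref{prop:extension} applied at that corner.

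Write \(\ell(y)=\Tr_{F/\Q}(cy)\), with \(c\in F^\times\), and let \(\eps_j\) be the sign of \(\sigma_j(c)\). Let \(E_i\subset Z\). The invariance of \(Z\) gives
\[
\ell(u^k\gamma_i)=\sum_{j}\sigma_j(u)^k\sigma_j(c)\sigma_j(\gamma_i)>0
\qquad(u\in U,\ k\geq0).
\]
Fix \(j\), choose \(u\) as in \ref{u:dominant}, and let \(k\) tend to infinity. We obtain \(\sigma_j(c)\sigma_j(\gamma_i)>0\). Hence \(\gamma_i\in C_\eps\). In particular, the meridians at every corner lie in \(C_\eps\). Proposition~\ref{prop:corner} now shows that every nonzero \(\gamma_i\) lies in \(C_\eps\).

\emph{Compactness of the components.} Let \(E'=Z/U\), a union of components of \(E\). Since its inverse image \(Z\) is connected, \(\pi_1(E')\to U\) is surjective. The restriction map
\[
H^1(E,\Q)=\Hom(U,\Q)\to H^1(E',\Q)
\]
is therefore injective. By Lemma~\ref{lem:meridians}(a), its image vanishes on each component of \(E'\).

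For a projective variety with smooth components, the classes in \(H^1\) that vanish on every component form the weight-zero subspace; see Deligne~\cite[Proposition~8.2.5]{DeligneIII}. Morphisms of mixed Hodge structures are strict for the weight filtration. Hence all of \(H^1(E,\Q)\) has weight zero, and it vanishes on each component of \(E\). Since \(U\) is free abelian, the cover is trivial over each component of \(E\). Thus every \(E_i\) is projective.

\emph{Exclusion of zero meridians.} If some meridian is zero, the connectedness of \(\tE\) gives intersecting components \(E_i\) and \(E_j\) with \(\gamma_i=0\) and \(\gamma_j\neq0\). The form \(\ell\) is positive on \(C_\eps\). So \(D_\ell|_{E_i}\) is a nonzero effective divisor on a projective manifold. This contradicts Lemma~\ref{lem:meridians}(b).
\end{proof}

It follows that every \(E_i\) maps isomorphically onto a component of \(E\), and that \(U\) acts freely on \(I\). We also obtain a finiteness statement. If \(\ell(y)=\Tr_{F/\Q}(cy)\) with \(c\in F\cap C_\eps\), then
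\begin{equation}\label{eq:proper}
\{i\in I:\ell(\gamma_i)\leq t\}\quad\text{is finite for every }t.
\end{equation}
Indeed, only finitely many points of \(M\cap C_\eps\) satisfy this inequality, and each of them is the meridian of at most one component in each \(U\)-orbit.

\section{Discrepancies and flat line bundles}\label{sec:vanishing}

We show that the log discrepancies of the resolution are defined numerically and are nonnegative. This gives the vanishing theorem needed to construct holomorphic coordinates.

\subsection{Line bundles on the cover}

The first lemma allows us to trivialize line bundles on \(\tE\) by topological arguments.

\begin{lemma}\label{lem:picard}
One has \(H^0(\tE,\cO_{\tE})=\C\) and \(H^1(\tE,\cO_{\tE})=0\). Consequently, a topologically trivial holomorphic line bundle on \(\tE\) is trivial.
\end{lemma}

\begin{proof}
The first equality holds because \(\tE\) is connected and its components are compact. For \(\mathcal A=\C\) and \(\mathcal A=\cO\), the Mayer--Vietoris resolution by strata gives a spectral sequence
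\[
E_1^{pq}=\prod_{|I(S)|=p+1}H^q(S,\mathcal A)\ \Longrightarrow\ H^{p+q}(\tE,\mathcal A).
\]
Thus \(H^1(\tE,\mathcal A)=0\) if and only if \(E_2^{1,0}=0\) and \(d_2\colon E_2^{0,1}\to E_2^{2,0}\) is injective. Both conditions hold for \(\mathcal A=\C\), by Lemma~\ref{lem:meridians}(c).

The inclusion \(\C\subset\cO\) induces an isomorphism on the row \(q=0\). On the row \(q=1\), the Hodge decomposition gives a right inverse compatible with restriction to strata. Hence every element of \(E_2^{0,1}\) for \(\cO\) lifts to \(E_2^{0,1}\) for \(\C\), and both conditions hold for \(\cO\). The exponential sequence gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:canonical}
There is an integral divisor \(\tA\) supported on \(\tE\) such that
\[
c_1(K_{\tX}+\tE-\tA)=0\quad\text{in }H^2(\tX,\Z).
\]
For some \(\ell_0\in M^*_\Q\), the divisor \(A=\tA+D_{\ell_0}\) is \(U\)-invariant. It descends to a \(\Q\)-divisor on \(X\), also denoted by \(A\), and \(K_X+E-A\) is numerically trivial over \(V\).
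\end{lemma}

\begin{proof}
The first Chern class of \(K_{\tX^\circ}\) is a \(U\)-invariant element of the torsion-free group \(H^2(\tX^\circ,\Z)=\bigwedge^2M^*\). For \(n\geq3\), it is zero by \ref{u:dominant}. For \(n=2\), the intersection matrix of \(E\) is nonsingular. Then \(c_1(K_{X^\circ})\) is torsion, so its pullback is again zero.

The divisor \(\tA\) is now supplied by the Gysin sequence
\[
M^*\xrightarrow{\ \ell\mapsto D_\ell\ }\prod_{i\in I}\Z E_i\to H^2(\tX,\Z)\to H^2(\tX^\circ,\Z).
\]
The first map is injective by Lemma~\ref{lem:meridians}(c). The differences \(u\tA-\tA\) therefore define a cocycle of \(U\) with values in \(M^*\). By \ref{u:cohomology}, it is a coboundary over \(\Q\), which gives \(\ell_0\). Every irreducible curve in \(E\) lifts to a compact curve in \(\tE\), so the last assertion follows from Lemma~\ref{lem:meridians}(b).
\end{proof}

\subsection{Nonnegativity of the log discrepancies}

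The coefficients \(A_i\) of \(A\) are the numerical log discrepancies. A negative coefficient would produce a form excluded by Lemma~\ref{lem:forms}.

\begin{proposition}\label{prop:lc}
The divisor \(A\) is effective.
\end{proposition}

\begin{proof}
Suppose that some \(A_i\) is negative. Choose \(\ell_1\in M_\Q^*\) as in \eqref{eq:proper}. The coefficients \(A_i\) take finitely many values. Hence
\[
s=\max_i\frac{-A_i}{\ell_1(\gamma_i)}
\]
exists, is positive and rational, and is attained at only finitely many indices. Put
\[
\ell=\ell_0+s\ell_1,\qquad
B=\tA+D_\ell=A+sD_{\ell_1},\qquad
\chi=e^{2\pi\sqrt{-1}\,\ell}.
\]
Then \(B\geq0\), the set \(\{i:B_i=0\}\) is finite and nonempty, and \(\chi(\gamma_i)=e^{2\pi\sqrt{-1}\,B_i}\).

Let \(\mathcal L\) be the line bundle on \(\tX\) of multivalued holomorphic functions with monodromy \(\chi\) that are locally multiples of \(\prod_ix_i^{\ell(\gamma_i)}\). It is topologically trivial. Indeed, over a coordinate polydisc of \(\tX\), the function \(\sum_i\ell(\gamma_i)\log x_i\) defines a function on the inverse image in \(Y\) that increases by \(2\pi\sqrt{-1}\,\ell(m)\) under \(m\in M\). Two such local functions differ by a holomorphic function on \(\tX\). Patching them by a partition of unity and exponentiating gives a nowhere vanishing smooth section of \(\mathcal L\).

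It follows from Lemma~\ref{lem:canonical} that
\[
\mathcal N=\cO(K_{\tX}+\tE-\tA)\otimes\mathcal L
\]
is topologically trivial. By Lemma~\ref{lem:picard}, \(\mathcal N|_{\tE}\) has a nowhere vanishing holomorphic section. As a sheaf of multivalued forms, \(\mathcal N\) is locally \(x^B\Omega^n_{\tX}(\log\tE)\). Since \(B\geq0\), there are inclusions
\[
\mathcal N\subset\mathcal K^n_\chi,\qquad \mathcal N(-\tE)\subset\mathcal J^n_\chi.
\]
The trivializing section therefore maps to an element \(\eta\in\mathcal F_\chi\). It is nonzero on \(E_i\) if and only if \(B_i=0\).

By Lemma~\ref{lem:forms}, \(\chi=1\) and \(\eta\) spans \(\mathcal F_1\). The finite nonempty set \(\{i:B_i=0\}\) is then \(U\)-invariant. This is impossible, since the infinite group \(U\) acts freely on \(I\).
\end{proof}

\subsection{Vanishing for the unit characters}

Let \(\mathcal P_j\) be the flat line bundle on \(X\) whose sections are the holomorphic functions \(h\) on \(\tX\) with \(h(ux)=\sigma_j(u)h(x)\). It is numerically trivial over \(V\).

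We use the relative Kawamata--Viehweg theorem for projective bimeromorphic morphisms; see Nakayama~\cite[\S3]{Nakayama}. If \(\mathcal M\) is a line bundle numerically equivalent over \(V\) to \(K_X+\Delta\), where \(\Delta\) is a \(\Q\)-divisor supported on \(E\) with coefficients in \([0,1)\), then \(R^q\rho_*\mathcal M=0\) for \(q>0\).

\begin{proposition}\label{prop:vanishing}
One has \(H^1(X,\mathcal P_j)=0\) for \(1\leq j\leq n\).
\end{proposition}

\begin{proof}
Write \(\mathcal P=\mathcal P_j\). The spectral sequence of the cover \(\tE\to E\), together with Lemma~\ref{lem:picard} and \ref{u:cohomology}, gives \(H^1(E,\mathcal P|_E)=0\). Hence
\[
H^1(X,\mathcal P(-E))\to H^1(X,\mathcal P)
\]
is surjective.

The line bundle \(\mathcal P(\lceil A\rceil-E)\) is numerically equivalent to \(K_X+(\lceil A\rceil-A)\). Since \(V\) is Stein, its first cohomology vanishes. By Proposition~\ref{prop:lc}, the inclusion \(\mathcal P(-E)\subset\mathcal P(\lceil A\rceil)\) factors both through this bundle and through \(\mathcal P\). Therefore the map
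\begin{equation}\label{eq:poles}
H^1(X,\mathcal P)\to H^1(X,\mathcal P(\lceil A\rceil))
\end{equation}
is zero.

This map is also injective. If \(Z\) is a nonzero effective integral divisor supported on \(E\), Lemma~\ref{lem:negativity} gives a component \(S\leq Z\) with \(H^0(S,\mathcal P(Z)|_S)=0\). Thus \(H^1(X,\mathcal P(Z-S))\to H^1(X,\mathcal P(Z))\) is injective. Induction on \(Z\) proves the injectivity of \eqref{eq:poles}, and hence the proposition.
\end{proof}

\section{Uniformization and the classification theorem}\label{sec:classification}

We construct an equivariant map to \(H_\eps\), deduce the classification, and give taut examples in every dimension.

\subsection{Logarithmic coordinates}

We keep the notation of Section~\ref{sec:setup}.

\begin{proposition}\label{prop:coordinates}
There is a \(G\)-equivariant holomorphic map \(z\colon Y\to\C^n\) which, near every point of \(\tE\), has the form
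\begin{equation}\label{eq:coordinates}
z=\frac{1}{2\pi\sqrt{-1}}\sum_i\gamma_i\log x_i+h,
\end{equation}
where \(h\) is holomorphic on a neighborhood of that point in \(\tX\).
\end{proposition}

\begin{proof}
For an open set \(O\subset X\), let \(\mathcal T(O)\) be the set of \(G\)-equivariant holomorphic maps satisfying \eqref{eq:coordinates} on the inverse image of \(O\setminus E\) in \(Y\).

Let \(O\) be a coordinate polydisc, and let \(Y'\) be a connected component of this inverse image. It lies over one lift of \(O\) to \(\tX\). Its stabilizer in \(G\) is generated by the meridians \(\gamma_i\) of the components meeting that lift. A loop with winding numbers \(a_i\) lifts to a loop in \(Y'\) if and only if \(\sum_ia_i\gamma_i=0\). Thus the logarithmic sum in \eqref{eq:coordinates} is single-valued on \(Y'\) and equivariant for its stabilizer. It extends by equivariance to an element of \(\mathcal T(O)\).

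The difference of two local sections of \(\mathcal T\) is \(M\)-invariant and extends holomorphically across \(\tE\). Its \(j\)-th coordinate transforms by \(\sigma_j\). Hence \(\mathcal T\) is a torsor under \(\mathcal P_1\oplus\cdots\oplus\mathcal P_n\). It has a global section by Proposition~\ref{prop:vanishing}.
\end{proof}

\subsection{Completion of the classification}

The remaining arguments use the degree of a finite map and the affine actions of Lemma~\ref{lem:affine}.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
The link \(L\) is aspherical, so \(\Pi\) is torsion-free. By Lemma~\ref{lem:affine}, it is a cusp group. Choose a normal subgroup \(G\) of finite index in \(\Pi\) contained in the given Hilbert modular cusp group. Let \(V_1\to V\) be the corresponding finite cover. Apply the preceding sections to \(V_1\), using a resolution equivariant for \(\Pi/G\).

\emph{Equivariance.} The group \(\Pi\) acts on \(Y\), and \(\Pi/M\) acts on \(\tX\). It permutes the meridians through its linear action on \(M\). By Theorem~\ref{thm:convexity}, this action preserves \(C_\eps\), so \(\eps\) is admissible. Let \(z\) be given by Proposition~\ref{prop:coordinates}. For \(g\in\Pi\), the map \(g^{-1}\circ z\circ g\) is again \(G\)-equivariant and satisfies \eqref{eq:coordinates}. It depends only on the coset \(Gg\). Averaging over these cosets, we may assume that \(z\) is \(\Pi\)-equivariant.

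\emph{The isomorphism.} Near a point of \(\tE\),
\[
\operatorname{Im}z=-\frac1{2\pi}\sum_i\gamma_i\log|x_i|+O(1).
\]
Since every \(\gamma_i\) lies in \(C_\eps\), each \(\eps_j\operatorname{Im}z_j\) tends to \(+\infty\) as we approach that point. The domain \(H_\eps\) and the function \(N\) are \(\Pi\)-invariant. After shrinking \(V\), the map \(z\) therefore descends to a holomorphic map \(V\setminus\{0\}\to H_\eps/\Pi\), and \(N\) tends to infinity at \(0\). By normality, it extends to a holomorphic map
\[
f\colon(V,0)\to(V(\Pi,\eps),\infty),\qquad f^{-1}(\infty)=\{0\}.
\]

Thus \(f\) is a finite map between normal germs of dimension \(n\). On \(H_{2n-1}\) of the punctured neighborhoods, it is multiplication by its number of sheets. These neighborhoods are aspherical, and \(f\) induces the identity of \(\Pi\), so it induces a homotopy equivalence. Hence \(f\) has one sheet. A finite bimeromorphic map onto a normal germ is an isomorphism.

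\emph{Uniqueness of the signs.} Suppose that \(V\) is also isomorphic to \(V(\Pi,\eps')\) by a map inducing the identity of \(\Pi\). This isomorphism lifts to \(V_1\simeq V(G,\eps')\). For \(\gamma\in M\cap C_{\eps'}\), the formula \(t\mapsto\gamma\log t/(2\pi\sqrt{-1})\) defines a holomorphic disc through the cusp. Its boundary loop has class \(\gamma\), up to the action of \(\Pi\). The disc lifts to the resolution of \(V_1\), and then to \(\tX\). The class of its boundary is a nonzero nonnegative combination of the \(\gamma_i\), so it lies in \(C_\eps\). Therefore \(\eps'=\eps\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Let \(\eps'\) be admissible. The linear parts of \(\Pi\) are real monomial matrices preserving both \(C_\eps\) and \(C_{\eps'}\). Their coordinate permutations therefore preserve the set of indices with \(\eps_j\neq\eps'_j\). Complex conjugation in these coordinates is a \(\Pi\)-equivariant diffeomorphism \(H_{\eps'}\to H_\eps\) preserving \(N\). It induces a diffeomorphism of links of degree \(\prod_j\eps_j\eps'_j\). Thus all the listed singularities have the required oriented link.

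Conversely, use a given orientation-preserving homotopy equivalence to identify the local fundamental group of a singularity with \(\Pi\). By Theorem~\ref{thm:rigidity}, the singularity is some \(V(\Pi,\eps')\), and the homotopy equivalence induces the identity of \(\Pi\). Since the links are aspherical, it is homotopic to the diffeomorphism above. Hence \(\prod_j\eps_j\eps'_j=1\).

An affine transformation normalizing \(\Pi\) preserves \(N\), by Lemma~\ref{lem:affine}. If it carries \(H_{\eps'}\) to \(H_{\eps''}\), it induces an isomorphism \(V(\Pi,\eps')\simeq V(\Pi,\eps'')\). Conversely, any such isomorphism induces an automorphism of \(\Pi\), which is conjugation by an affine transformation. The uniqueness of the signs in Theorem~\ref{thm:rigidity} shows that this transformation carries \(H_{\eps'}\) to \(H_{\eps''}\).
\end{proof}

\subsection{Taut singularities in every dimension}

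Multiplication by a unit preserving \(M\) normalizes \(G(M,U)\). A Hilbert modular cusp is therefore taut whenever such units realize all sign vectors with product one. For example, this holds for the ring of integers of \(\Q(\cos(2\pi/7))\), where the three conjugates of \(2\cos(2\pi/7)\) supply the required signs. To obtain examples in every dimension, we use Galois automorphisms to reduce the number of admissible signs to two.

\begin{proof}[Proof of Theorem~\ref{thm:taut}]
\emph{The field and the lattice.} Put \(q=n^2\) and \(\vartheta=\sqrt{q^2-1}\). Put \(k=n\) if \(n\) is odd, and \(k=n/2\) if \(n\) is even. Choose a prime \(p>q^2\) with \(p\equiv1\pmod{2k}\). Let \(F_1\) be the subfield of degree \(k\) of the \(p\)-th cyclotomic field. It is totally real, its Galois group has a generator \(\alpha\), and it does not contain \(\vartheta\), since it is unramified outside \(p\).

If \(k\) is odd, put \(e=1\) and choose a lattice \(M_1=\Z\oplus M_1'\) in \(F_1\). If \(k\) is even, choose \(e\in F_1^\times\) with \(\alpha e=-e\), and a lattice \(M_1=\Z\oplus\Z e\oplus M_1'\). In both cases we may take \(M_1'\) to be \(\alpha\)-stable. Define
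\[
(F,M)=\begin{cases}(F_1,\ M_1),&n\text{ odd},\\ (F_1(\vartheta),\ M_1\oplus\vartheta M_1),&n\text{ even}.\end{cases}
\]
Then \(F\) is a totally real Galois field of degree \(n\). For even \(n\), its Galois group is \(\langle\alpha\rangle\times\langle\beta\rangle\), where \(\alpha\) fixes \(\vartheta\), and \(\beta\) fixes \(F_1\) and changes the sign of \(\vartheta\).

The formulas
\[
x\mapsto\alpha x+\frac1k,\qquad x\mapsto\beta x+\frac e2
\]
define an action of \(\Gal(F/\Q)\) on the torus \(\R^n/M\); the second formula is omitted for odd \(n\). This action is free. If \(k\) is odd, every nontrivial element induces a nontrivial translation on the circle factor corresponding to \(\Z\subset M\). If \(k\) is even, the same holds for every nontrivial element except \(\beta\), which induces a nontrivial translation on the factor corresponding to \(\Z e\). Write the action of \(g\) as \(x\mapsto gx+b_g\), with \(b_g\in\frac1nM\).

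\emph{The cusp group.} Let \(U\) be the group of totally positive units \(u\) with \((u-1)M\subset qM\). It has rank \(n-1\), is Galois-stable, and acts trivially on \(\frac1nM/M\). Hence
\[
\Pi=\{x\mapsto u\,g(x)+b:\ u\in U,\ g\in\Gal(F/\Q),\ b\in b_g+M\}
\]
is a group containing \(G(M,U)\) with index \(n\).

We check that it is torsion-free. Let \(f(x)=\Lambda x+b\), with \(\Lambda=ug\), have finite order, and let \(d\) be the order of \(g\). The linear part of \(f^d\) belongs to \(U\), so \(f^d=1\). Thus \(\sum_{i=0}^{d-1}\Lambda^ib=0\). Since \(\Lambda\equiv g\pmod q\) on \(M\), we obtain
\[
\sum_{i=0}^{d-1}g^ib\in\frac qnM=nM.
\]
As \(d\) divides \(n\), this sum is \(dm\) for some \(m\in M\) fixed by \(g\). The affine map \(x\mapsto gx+b-m\) then has finite order, so it has a fixed point. Freeness of the action on the torus gives \(g=1\). Hence \(d=1\) and \(f=1\).

\emph{Tautness.} The Galois group permutes the coordinates transitively. The admissible sign vectors are therefore \(\eps=(1,\ldots,1)\) and \(-\eps\). For odd \(n\), their products are different, so \(V(\Pi,\eps)\) is taut by Theorem~\ref{thm:classification}. For even \(n\), put
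\[
w=-(q+\vartheta)^2=1-2q^2-2q\vartheta.
\]
This is a totally negative unit, and \((w-1)M\subset qM\). For every \(g\), the unit \(w\,g(w)^{-1}\) belongs to \(U\). Thus multiplication by \(w\) normalizes \(\Pi\) and exchanges \(H_\eps\) and \(H_{-\eps}\). Theorem~\ref{thm:classification} again proves tautness.

Finally, \(\Pi\) determines \(F\), as the algebra generated by the action of any sufficiently small subgroup of finite index on its translation lattice. For \(n\geq3\), different primes \(p\) therefore give nonisomorphic singularities. For \(n=2\), the assertion is contained in Laufer's list.
\end{proof}

\subsection{Comparison with the case of surfaces}

For \(n=2\) and \(\Pi=G(M,U)\), the two sign vectors with a given product are exchanged by \(z\mapsto-z\). Theorem~\ref{thm:classification} thus recovers the tautness of the cycles in \cite{Laufer} and \cite{ParkShin}. The other two sign vectors give the dual cusp, whose link has the opposite orientation. In dimension three, the bound in Theorem~\ref{thm:classification} is attained.

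\begin{example}\label{ex:cubic}
There are four pairwise nonisomorphic Hilbert modular cusps of dimension three whose links are orientation-preserving diffeomorphic, and no other normal isolated singularity has this oriented link.
\end{example}

\begin{proof}
Let \(F\) be a totally real cubic field that is not Galois. By Chevalley~\cite{Chevalley}, every subgroup of finite index in \(\cO_F^\times\) contains a congruence subgroup. Choose a positive integer \(q\) such that every unit congruent to \(1\) modulo \(q\) is a square. Put \(M=\Z+q\cO_F\), and let \(U\) be the group of totally positive units of this order.

Since \(\Aut(F)\) is trivial, Lemma~\ref{lem:affine} shows that the linear part of an affine transformation normalizing \(G(M,U)\) is multiplication by a unit \(a\) of \(M\). We have \(a\equiv r\pmod q\) for some \(r\in\Z\). Taking norms gives \(r^3\equiv\pm1\pmod q\), so one of \(\pm a^3\) is a square. Hence \(a\) is totally positive or totally negative. The normalizer can therefore carry \(\eps\) only to \(\pm\eps\), and the four sign vectors with product one are inequivalent. Theorem~\ref{thm:classification} completes the proof.
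\end{proof}

Tsuchihashi~\cite{Tsuchihashi} constructed cusps from more general convex cones. Our proof uses the commutativity of \(U\) to place the meridians in \(M\), and it uses the freeness of the action on \(M\setminus\{0\}\) to obtain compact components. It does not decide whether these more general cusps are characterized by their links, and it does not give a list of all taut singularities in dimension greater than two.

\end{document}
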